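\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=cyan]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of dimension drop]{A short proof of dimension drop on non-flat Ahlfors regular boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using Poisson's formula and Harnack's inequality, we give a short proof of Azzam's theorem that harmonic measure on a uniformly non-flat Ahlfors $s$-regular boundary in $\R^{d+1}$ has dimension less than $s$, whenever $s$ exceeds a threshold $s_0<d$.
\end{abstract}

\maketitle
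\tableofcontents

\section{Introduction}

This note concerns domains $\Omega\subseteq\R^{d+1}$ whose harmonic measure $\omega_\Omega$ is carried by a set of smaller dimension than $\partial\Omega$. In the plane this happens whenever $\dim\partial\Omega>1$, by the theorems of Makarov \cite{Mak85} and of Jones and Wolff \cite{JW88}. In space $\dim\omega_\Omega$ can exceed $d$ \cite{Wol95}, although Bourgain proved that it stays away from $d+1$ \cite{Bou87}. For various Cantor sets, a drop in dimension was established by Carleson \cite{Car85}, Volberg \cite{Vol93} and Batakis \cite{Bat96}, among others.

Azzam \cite{Azz20} found the following criterion, which asks for no recursive structure. Our aim is to prove it by elementary means.

\begin{maintheorem}[Azzam]
For every $d\in\mathbb{N}$, $C_1>0$ and $\beta>0$ there exist $s_0<d$ and $\kappa\in(0,1)$ with the following property. Let $s_0<s\le d+1$, let $\Omega\subseteq\R^{d+1}$ be a connected domain, and put $E=\partial\Omega$ and $\sigma=\cH^s|_E$. Assume that for all $x\in E$, all $0<r<\diam E$ and all $d$-planes $V$,
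\begin{equation}\label{e:adr}
C_1^{-1}r^s\le\sigma(B(x,r))\le C_1r^s
\end{equation}
and
\begin{equation}\label{e:nonflat}
\sup_{y\in E\cap B(x,r)}\dist(y,V)+\sup_{y\in V\cap B(x,r)}\dist(y,E)\ge\beta r.
\end{equation}
Then there is a Borel set $K$ with $\dim K<\kappa s$ and $\omega_\Omega(E\setminus K)=0$.
\end{maintheorem}

The difficulty lies in the case where $s$ is equal or close to $d$. Azzam treats it by compactness and the rectifiability theorem for harmonic measure \cite{AHM16}, which rests on the work of Nazarov, Tolsa and Volberg on Riesz transforms \cite{NTV14}.

Two other approaches have appeared since. Cai and Tolsa \cite{CT26} obtain thresholds for which $d-s_0$ is quadratic in the non-flatness parameter, under an $L^2$ condition in general and under a bilateral condition in the plane. They too rely on a deep theorem about Riesz transforms. The closest work to ours is that of Pathak \cite{Pat26}, who avoids both Riesz transforms and compactness when $d\ge2$ and $s\le d$. He works at a point where an interior ball touches $E$, and finds parts of $E$ away from the tangent plane at many scales. He then compares the near, intermediate and far contributions to the Newtonian potential of harmonic measure, using second order expansions, and finishes with Azzam's change of pole argument.

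We also use a touching ball, as Azzam already did for $s>d$. At the touching point $\xi$, Hopf's lemma says that the Green function decays at most linearly, so that $\omega_\Omega(B(\xi,t))\gtrsim t^d$. Our point is that the exponent can be improved directly. When $s$ is close to $d$, a packing argument shows that the tangent plane passes through a hole in $E$ at every scale (Section \ref{s:holes}). By Harnack's inequality, each hole raises the lower bound given by Poisson's formula by a fixed factor. Hence $\omega_\Omega(B(\xi,t))\gtrsim t^{d-2\ve}$ for a fixed $\ve>0$, and the $s$-dimensional density blows up at $\xi$ (Section \ref{s:density}). A small touching ball serves as well as a large one, so we need no corkscrew points, Harnack chains or change of pole. The passage from a change in density to a drop in dimension (Section \ref{s:proof}) is Bourgain's argument \cite{Bou87}, as adapted in \cite{Bat96,Azz20}.

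The proof covers all $d\ge1$ and the whole range of $s$, and it quotes only textbook potential theory. The constants are effective, but our $d-s_0$ is exponentially small in a power of $1/\beta$, so we do not recover the thresholds of \cite{CT26}. The planar examples of Cai, Jeznach and Tolsa \cite{CJT26} show that $s_0$ cannot be chosen independently of $C_1$ and $\beta$.

\section{Preliminaries}

Balls are open, and $\lambda B$ is the ball concentric with $B$ whose radius is $\lambda$ times as large. If \eqref{e:adr} and \eqref{e:nonflat} hold for closed balls, then they hold for open balls with the same constants, by exhaustion. From now on $\Omega$ satisfies these two conditions, with $\beta\le1$ and $d-\frac12\le s\le d+1$. We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $d$, $C_1$ and $\beta$. In particular, implied constants never depend on $s$.

Fix $p\in\Omega$, and let $\omega$ be harmonic measure on $E$ with pole $p$. It has mass at most $1$, and its null sets do not depend on $p$. The hypotheses are invariant under similarities, so we may assume that
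\[
\diam E>10\quad\text{and}\quad\dist(p,E)>10.
\]

Nothing in this section is new; see \cite{AG01,PT25} for the classical facts used. Let $B=B(x,r)$ with $x\in E$ and $r\le1$, and let $g$ be the Green function of $2B$. In every dimension, including $d=1$, we have $g(y,z)\lesssim r^{1/4}|y-z|^{3/4-d}$. Since $s+\frac34-d\ge\frac14$, summing \eqref{e:adr} over dyadic annuli around $z$ gives
\begin{equation}\label{e:potential}
\int_Bg(y,z)\,d\sigma(y)\lesssim r^{s+1-d}\qquad\text{for }z\in E\cap2B.
\end{equation}
Thus $E\cap B$ has capacity $\gtrsim r^{d-1}$ relative to $2B$. So $\Omega$ has a Green function, and every point of $E$ is regular by Wiener's criterion. Let $u$ be the Green function of $\Omega$ with pole $p$, extended by zero outside $\Omega$. On $\R^{d+1}\setminus\{p\}$, the function $u$ is continuous and nonnegative, vanishes on $E$, and satisfies $\Delta u=\omega$ in the sense of distributions.

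\begin{lemma}\label{l:green}
If $B=B(x,r)$ with $x\in E$ and $r\le1$, then
\[
\omega(B)\lesssim r^{d-1}\sup_{2B}u
\qquad\text{and}\qquad
r^{d-1}\sup_Bu\lesssim\omega(2B).
\]
\end{lemma}

\begin{proof}
Let $h$ be the harmonic function in $2B$ with the same boundary values as $u$. By the Riesz decomposition,
\[
h=u+\int_{2B}g(\cdot,z)\,d\omega(z).
\]
Since $h(x)\le\sup_{2B}u$ and $g(x,\cdot)\gtrsim r^{1-d}$ on $B$, the first estimate follows. For the second, note that $0\le u\le h$ and that $u=0$ on $E$. Harnack's inequality for $h$ and \eqref{e:potential} therefore give
\[
r^s\sup_Bu\lesssim\int_Bh\,d\sigma
=\int_{2B}\int_Bg(y,z)\,d\sigma(y)\,d\omega(z)
\lesssim r^{s+1-d}\omega(2B).\qedhere
\]
\end{proof}

\section{Holes}\label{s:holes}

This is the only section in which \eqref{e:nonflat} is used. The argument is a variant of the standard proof that porous subsets of regular sets are small; compare \cite{JJK10}.

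\begin{lemma}\label{l:holes}
There is $\eta=\eta(d,C_1,\beta)\in(0,\frac12)$ such that the following holds if $s\le d+\eta$. For every $\xi\in E$, every $0<r<\diam E$ and every $d$-plane $V$ through $\xi$, some point $z\in V\cap B(\xi,r)$ has $\dist(z,E)\ge\eta r$.
\end{lemma}

\begin{proof}
We may assume $B(\xi,r)=B(0,1)$. Put $q=\beta/5$, fix an integer $m>8^dC_1^2q^{-d-2}$, and let $\eta=q^{m+1}$. Note that $\eta\le1/m$. Suppose that $\dist(\cdot,E)<\eta$ on $V\cap B(0,1)$. We will find too much mass in the disjoint layers
\[
L_k=\{w\in B(0,1):2q^{k+1}<\dist(w,V)<2q^k\},\qquad1\le k\le m.
\]

Fix $k$ and put $t=q^k$, so that $\eta\le qt$. Given $z\in V\cap B(0,\frac12)$, choose $x\in E$ with $|x-z|<qt$. Then $B(x,t)\subseteq B(z,2t)\subseteq B(0,1)$. For the ball $B(x,t)$, the second supremum in \eqref{e:nonflat} is thus at most $qt$, and so the first is at least $4qt$. Pick $y\in E\cap B(x,t)$ with $\dist(y,V)>3qt$. Then
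\[
B(y,qt)\subseteq L_k\cap B(z,2t).
\]
Now let $z$ run over a maximal $4t$-separated subset of $V\cap B(0,\frac12)$. This set has at least $(8t)^{-d}$ points, and the balls $B(z,2t)$ are disjoint. Since $t^{s-d}\ge t^{1/m}\ge q$, we get
\[
\sigma(L_k)\ge(8t)^{-d}C_1^{-1}(qt)^s\ge8^{-d}C_1^{-1}q^{d+2}.
\]
Summing over $k$ gives $\sigma(B(0,1))>C_1$, contrary to \eqref{e:adr}.
\end{proof}

\section{Holes or large dimension force the density up}\label{s:density}

The next lemma is the main step. The idea that holes in a hyperplane affect the linear growth of positive harmonic functions is familiar from Benedicks' work on Denjoy domains \cite{Ben80}.

\begin{lemma}\label{l:growth}
There is $\ve=\ve(d,C_1,\beta)\in(0,\eta]$ such that the following holds if $s\ge d-\ve$. Let $y\in\Omega$, let $\xi$ be a point of $E$ nearest to $y$, and suppose that $R=|y-\xi|\le1$. Then
\[
\sup_{B(\xi,tR)}u\gtrsim t^{s+1-d-\ve}\,u(y)\qquad\text{for }0<t\le1.
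\]
\end{lemma}

\begin{proof}
Change coordinates so that $y=0$ and $R=1$. Then $u$ is harmonic in $B(0,1)$ and continuous on its closure. Let $\nu$ be normalized surface measure on the unit sphere $S$, and define
\[
F(t)=\int_S\frac{u(\zeta)}{(t+|\zeta-\xi|)^{d+1}}\,d\nu(\zeta),\qquad0<t\le1.
\]
By the mean value property,
\begin{equation}\label{e:start}
F(t)\ge3^{-d-1}u(0).
\end{equation}
If $w\in B(0,1)\cap B(\xi,t)$, then $|\zeta-w|\le t+|\zeta-\xi|$, so Poisson's formula gives
\begin{equation}\label{e:poisson}
u(w)=\int_S\frac{1-|w|^2}{|\zeta-w|^{d+1}}\,u(\zeta)\,d\nu(\zeta)\ge(1-|w|)F(t).
\end{equation}
Taking $w=(1-\frac t2)\xi$, we see that it is enough to prove
\begin{equation}\label{e:goal}
F(t)\gtrsim t^{s-d-\ve}u(0).
\end{equation}
If $s>d+\eta$, this follows from \eqref{e:start} for any $\ve\le\eta$.

Suppose then that $s\le d+\eta$. Let $t\le\eta$ and put $\rho=\eta t/8$. Apply Lemma \ref{l:holes} to the tangent plane of $S$ at $\xi$, with $r=t/2$. We obtain a point $z$ of that plane such that $|z-\xi|<t/2$ and $B(z,4\rho)$ misses $E$. Since $1\le|z|\le1+t^2/8\le1+\rho$, the point $z'=z/|z|\in S$ satisfies
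\[
B(z',2\rho)\subseteq B(z,4\rho)\subseteq B(\xi,t)\setminus E.
\]
So $u$ is nonnegative and harmonic in $B(z',2\rho)$. By Harnack's inequality and \eqref{e:poisson} with $w=(1-\rho)z'$,
\[
u\gtrsim\rho F(t)\qquad\text{on the cap }S\cap B(z',\rho).
\]
This cap has $\nu$-measure $\gtrsim\rho^d$. When $t$ is replaced by $t/2$, the kernel defining $F$ increases everywhere, and on $S\cap B(\xi,t)$ it increases by an amount $\gtrsim t^{-d-1}$. Hence
\[
F(t/2)-F(t)\gtrsim t^{-d-1}\rho^{d+1}F(t)=(\eta/8)^{d+1}F(t).
\]
We can therefore choose $\ve\in(0,\eta]$, depending only on $d$, $C_1$ and $\beta$, so that
\[
F(t/2)\ge2^{2\ve}F(t)\qquad\text{for all }0<t\le\eta.
\]
Iterating this, and using \eqref{e:start} on $[\eta/2,1]$, we obtain $F(t)\gtrsim t^{-2\ve}u(0)$ for $0<t\le1$. Since $s-d-\ve\ge-2\ve$, this proves \eqref{e:goal}.
\end{proof}

\begin{lemma}\label{l:density}
Let $s\ge d-\ve$, and let $B=B(x,r)$ with $x\in E$ and $r\le1$. Then there is $\xi\in E\cap B$ such that
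\[
\omega(B(\xi,tr))\gtrsim t^{s-\ve}\,\omega(\tfrac14B)\qquad\text{for }0<t\le1.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{l:green}, there is $y\in\Omega\cap\frac12B$ with $r^{d-1}u(y)\gtrsim\omega(\frac14B)$. Let $\xi$ be a point of $E$ nearest to $y$. Then $R=|y-\xi|<r/2$, so $\xi\in B$. By Lemmas \ref{l:green} and \ref{l:growth},
\[
\omega(B(\xi,tr))\gtrsim(tr)^{d-1}\sup_{B(\xi,tr/2)}u
\gtrsim t^{s-\ve}r^{d-1}u(y)
\gtrsim t^{s-\ve}\omega(\tfrac14B).\qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}\label{s:proof}

Put $s_0=d-\ve$, let $s_0<s\le d+1$, and fix $x_0\in E$. Let $0<\delta\le1/256$ be a constant, to be chosen in Lemma \ref{l:cubes}. The implied constants below do not depend on it.

We use a finite version of the cubes of Christ \cite{Chr90}, which is quick to construct. For $j\ge0$ let $X_j$ be a maximal $\delta^j$-separated subset of $E$, with $x_0\in X_0$. Let $\pi_j:E\to X_j$ send each point to a nearest point of $X_j$, ties being broken by a fixed enumeration. This map is Borel and moves points by less than $\delta^j$.

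Fix $n\ge1$. For $0\le j\le n$, let $\cD_j$ be the partition of $E$ into the fibres of $\pi_j\circ\pi_{j+1}\circ\dots\circ\pi_n$, which we call cubes. For $j<n$, each cube of $\cD_j$ is a union of cubes of $\cD_{j+1}$, its children. The maps applied before $\pi_j$ move a point by less than $2\delta^{j+1}$ in total, so the cube $Q\in\cD_j$ lying over $x\in X_j$ satisfies
\begin{equation}\label{e:cubes}
E\cap B(x,\delta^j/4)\subseteq Q\subseteq B(x,2\delta^j).
\end{equation}

\begin{lemma}\label{l:cubes}
There are $\delta$ and $\tau\in(0,\frac12)$, depending only on $d$, $C_1$ and $\beta$, such that every $Q\in\cD_j$ with $j<n$ satisfies
\[
\sum_{P\text{ child of }Q}\sqrt{\omega(P)\sigma(P)}\le\delta^\tau\sqrt{\omega(Q)\sigma(Q)}.
\]
\end{lemma}

\begin{proof}
We may assume that $\theta=\omega(Q)/\sigma(Q)$ is positive. Suppose that every child $P$ satisfies
\begin{equation}\label{e:even}
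\tfrac14\theta\,\sigma(P)\le\omega(P)\le4\theta\,\sigma(P).
\end{equation}
Put $\ell=\delta^j$ and $B=B(x,\ell/8)$, with $x$ as in \eqref{e:cubes}. Let $\xi\in E\cap B$ be the point given by Lemma \ref{l:density}. The children cover $E\cap2B$ and have diameter at most $4\delta\ell$. Those meeting $\frac18B$ lie in $\frac14B$, and those meeting $B(\xi,\delta\ell/8)$ lie in $B(\xi,5\delta\ell)$. So \eqref{e:even} and \eqref{e:adr} give
\[
\omega(\tfrac14B)\gtrsim\theta\ell^s
\qquad\text{and}\qquad
\omega(B(\xi,\delta\ell/8))\lesssim\theta(\delta\ell)^s.
\]
Lemma \ref{l:density} with $t=\delta$ now yields $\delta^{-\ve}\lesssim1$. We fix $\delta=\delta(d,C_1,\beta)$ so small that this is false. Then some child violates \eqref{e:even}.

Put $a_P=\omega(P)/\omega(Q)$ and $b_P=\sigma(P)/\sigma(Q)$. Both families sum to $1$ over the children, and $b_P\ge b:=C_1^{-2}(\delta/8)^{d+1}$ by \eqref{e:adr} and \eqref{e:cubes}. A child violating \eqref{e:even} has $|\sqrt{a_P}-\sqrt{b_P}|\ge\frac12\sqrt{b_P}$. Therefore
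\[
\sum_P\sqrt{a_Pb_P}=1-\frac12\sum_P\bigl(\sqrt{a_P}-\sqrt{b_P}\bigr)^2\le1-\frac b8,
\]
and it remains to choose $\tau\in(0,\frac12)$ with $\delta^\tau\ge1-b/8$.
\end{proof}

Let $Q_0\in\cD_0$ be the cube over $x_0$. It contains the set $E_0=E\cap B(x_0,\frac14)$, which does not depend on $n$. In what follows, $P$ ranges over the cubes of $\cD_n$ contained in $Q_0$. Applying Lemma \ref{l:cubes} in each of the $n$ generations, and using $\sigma(P)\gtrsim\delta^{ns}$ and $\omega(Q_0)\sigma(Q_0)\lesssim1$, we get
\[
\sum_P\omega(P)^{1/2}\lesssim\delta^{n(\tau-s/2)}.
\]
Let $K_n$ be the union of those $P$ with $\omega(P)\ge\delta^{n(s-\tau)}$. There are at most $\delta^{-n(s-\tau)}$ of them, each of diameter at most $4\delta^n$. The remaining cubes carry little mass:
\[
\omega(E_0\setminus K_n)\le\delta^{n(s-\tau)/2}\sum_P\omega(P)^{1/2}\lesssim\delta^{n\tau/2}.
\]

Now let $n$ vary. By the Borel--Cantelli lemma, $\omega$-almost every point of $E_0$ lies in $\bigcup_m\bigcap_{n\ge m}K_n$. The covers just described show that each set $\bigcap_{n\ge m}K_n$ has finite $\cH^{s-\tau}$-measure. Since countably many sets of the form $E_0$ cover $E$, the measure $\omega$ is carried by a Borel set $K$ with
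\[
\dim K\le s-\tau<\kappa s,\qquad\text{where }\kappa=1-\frac{\tau}{d+2}.
\]
Both $s_0$ and $\kappa$ depend only on $d$, $C_1$ and $\beta$, as required. \qed

\end{document}
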